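\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[all]{xy}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}

\newcommand*{\C}{\mathbb C}
\newcommand*{\R}{\mathbb R}
\newcommand*{\Z}{\mathbb Z}
\newcommand*{\T}{\mathbb T}
\newcommand*{\Q}{\mathbb Q}
\newcommand*{\Bound}{\mathbb B}
\newcommand*{\Comp}{\mathbb K}
\newcommand*{\Hils}{\mathcal H}
\newcommand*{\Ring}{\mathcal R}
\newcommand*{\Cst}{\mathrm C^*}
\newcommand*{\Cz}{\mathrm C_0}
\newcommand*{\Cc}{\mathrm C_{\mathrm c}}
\newcommand*{\Four}{\mathrm A}
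\newcommand*{\Fourc}{\mathrm A_{\mathrm c}}
\newcommand*{\VN}{\mathrm{VN}}
\newcommand*{\LUC}{\mathrm{LUC}}
\newcommand*{\Id}{\mathrm{id}}
\newcommand*{\dd}{\mathrm d}
\newcommand*{\vt}{\mathbin{\bar\otimes}}
\newcommand*{\defeq}{\mathrel{\vcentcolon=}}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{Homogeneous spaces of non-regular quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Under a regularity assumption, Vaes attached a \(\Cst\)-algebra \(\Cz(G/H)\) to each closed quantum subgroup \(H\) of a locally compact quantum group \(G\). We show that this \(\Cst\)-algebra need not exist in general. The quantum \(ax+b\) group of Baaj and Skandalis has closed subgroups \(H\) isomorphic to \(\R\) and to \(\Z\) for which no weakly dense \(\Cst\)-subalgebra of \(L^\infty(G/H)\) carries a continuous coaction. We find an exact existence criterion for a family of homogeneous spaces of semi-regular bicrossed products. We also prove that the left uniformly continuous elements of a bicrossed product form an algebra only if it is semi-regular, which settles a question left open by Runde.
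\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

Let \(G=(M,\Delta)\) be a locally compact quantum group as in~\cite{KV} and let \(H\) be a closed quantum subgroup in the sense of Vaes (see \cite{Vaes,DKSS}). Right translation by~\(H\) is a coaction \(\alpha\colon M\to M\vt L^\infty(H)\). The \emph{measurable homogeneous space} is its fixed point algebra
\[
L^\infty(G/H)\defeq\{x\in M : \alpha(x)=x\otimes1\}.
\]
This is a \emph{left coideal}, that is, a von Neumann subalgebra \(N\subseteq M\) with \(\Delta(N)\subseteq M\vt N\). (We write \(\otimes\) for spatial \(\Cst\)-tensor products, \(\vt\) for von Neumann tensor products, and \([X]\) for the norm closed linear span of~\(X\). Weak density refers to the \(\sigma\)-weak topology.)

If \(G\) is a group, then \(G/H\) is a locally compact space on which \(G\) acts continuously. So a quantum analogue of \(\Cz(G/H)\) should at least be a weakly dense \(\Cst\)-subalgebra \(D\subseteq L^\infty(G/H)\) on which \(\Delta\) is a continuous coaction:
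\begin{equation}
\label{eq:continuous}
[(\Cz(G)\otimes1)\Delta(D)]=\Cz(G)\otimes D.
\end{equation}
Equivariant compactifications of \(G/H\) also have this property. Vaes adds a strictness condition, recalled in Definition~\ref{def:model}, that rules them out. He proves that there is a unique such~\(D\) under a regularity assumption on~\(G\) \cite[Theorem 6.1]{Vaes}. This \(\Cst\)-algebra \(\Cz(G/H)\) is the basis of his imprimitivity theorems.

Many of the standard examples of quantum groups are not regular. Still, no assumption on~\(G\) is needed if \(H\) is compact or normal. So{\l}tan~\cite{Soltan} constructs homogeneous spaces for two non-regular quantum groups by hand. Kasprzak and So{\l}tan~\cite{KS} study the conditions of Vaes for general coideals, and Roy and Woronowicz~\cite{RW} extend the underlying Landstad theory to non-regular quantum groups by weakening the notion of a coaction. As far as we know, it has remained open whether \(\Cz(G/H)\) always exists.

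We show that it does not, and that already~\eqref{eq:continuous} cannot be achieved. Let \(G\) be the quantum \(ax+b\) group of Baaj and Skandalis (see \cite{BS,VV,BSV}). It is semi-regular and has the classical group \(H_0=\R\times\Z/2\) as a normal subgroup. For a closed subgroup \(H\subseteq H_0\), we prove in Corollary~\ref{cor:real} that
\[
\Cz(G/H)\text{ exists}\quad\iff\quad H\text{ is compact or }H=H_0.
\]
In all other cases, such as \(H=\R\) or \(H=\Z\), any \(\Cst\)-subalgebra of \(L^\infty(G/H)\) that satisfies~\eqref{eq:continuous} lies in the proper von Neumann subalgebra \(L^\infty(G/H_0)\).

This is a special case of a criterion for bicrossed products. Such a quantum group comes from closed subgroups \(P\) and~\(Q\) of a locally compact group with \(P\cap Q=\{e\}\) and \(QP\) conull. Its von Neumann algebra is \(L^\infty(P)\rtimes Q\). Each closed subgroup \(K\subseteq Q\) gives a left coideal \(L^\infty(P)\rtimes K\), which is \(L^\infty(G/K^\perp)\) if \(Q\) is abelian. In the semi-regular case, Theorem~\ref{the:criterion} says that this coideal has a \(\Cst\)-algebra in the sense of Vaes if and only if
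\begin{equation}
\label{eq:criterion}
\{t\in K : ht\notin QP\}\text{ is a null set in }K\text{ for every }h\in P.
\end{equation}
The same set is always null for \emph{almost} every~\(h\). The criterion also gives homogeneous spaces of non-regular quantum groups by subgroups that are neither compact nor normal. We do not claim a criterion beyond this family of coideals.

One may hope to repair the theory with a weaker notion of continuity. The weakest one in use puts \(D\) inside the space of \emph{left uniformly continuous} elements,
\[
\LUC(G)\defeq[(\omega\otimes\Id)\Delta(x) : \omega\in M_*,\ x\in M].
\]
Runde~\cite{Runde} showed that this is an operator system and left open whether it is always a \(\Cst\)-algebra. Hu, Neufang and Ruan~\cite{HNR} proved that it is one for semi-regular~\(G\). We show that it is not an algebra for any bicrossed product that fails to be semi-regular (Theorem~\ref{the:LUC}). For an adelic \(ax+b\) group, we find a homogeneous space whose uniformly continuous elements contain no weakly dense \(^*\)-subalgebra at all (Example~\ref{exa:adelic}).

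The closest earlier work is that of Baaj, Skandalis and Vaes~\cite{BSV}. They relate the regularity of a bicrossed product to the set \(QP\), construct the adelic examples, and show that weak continuity of a coaction does not imply continuity in the non-regular case. Their last result concerns a coaction on a given \(\Cst\)-algebra. Our task is to exclude all dense subalgebras of a von Neumann algebra at once.

We phrase the argument in the language of Meyer, Roy and Woronowicz~\cite{MRW}. They show that a homomorphism of quantum groups has both a right and a left coaction attached to it, and that it turns continuous coactions into continuous coactions. The subgroup enters \(L^\infty(G/H)\) through the right coaction. The left coaction belonging to the same bicharacter is what restricts~\(D\): it forces the elements of~\(D\) to vanish where \(hs\) leaves \(QP\). Translation by~\(G\) then moves these zeros everywhere.

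\section{Continuous subalgebras}
\label{sec:continuous}

Let \(G=(M,\Delta)\) be a locally compact quantum group and let \(N\subseteq M\) be a left coideal. We abbreviate
\[
\omega*x\defeq(\omega\otimes\Id)\Delta(x)\qquad\text{for }\omega\in M_*,\ x\in M.
\]
Represent \(M\) faithfully and normally on a Hilbert space~\(\Hils\). For a \(\Cst\)-subalgebra \(D\subseteq M\), we view the Hilbert \(D\)-module \(\Hils\otimes D\) as the closed linear span of the operators \(\xi\otimes d\colon\Hils\to\Hils\otimes\Hils\), \(\eta\mapsto\xi\otimes d\eta\).

\begin{definition}
\label{def:model}
A \(\Cst\)-subalgebra \(D\subseteq N\) is \emph{continuous} if it satisfies~\eqref{eq:continuous}, and \emph{weakly continuous} if \(D=[M_**D]\). It is \emph{strict} if \(\Delta(N)\) maps \(\Hils\otimes D\) into itself and \(\lVert\Delta(x_i)v\rVert\to0\) for all \(v\in\Hils\otimes D\) and all bounded nets \((x_i)\) in~\(N\) that converge strongly to~\(0\). A \emph{topological model} for~\(N\) is a weakly dense, continuous and strict \(\Cst\)-subalgebra. A topological model for \(L^\infty(G/H)\) is denoted by \(\Cz(G/H)\).
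\end{definition}

These are the conditions in \cite[Theorem 6.1]{Vaes}. They do not depend on~\(\Hils\) because two faithful normal representations have equivalent amplifications. Slicing~\eqref{eq:continuous} shows that continuous subalgebras are weakly continuous. The \(\Cst\)-algebra \(\Cz(G)\) is a topological model for~\(M\) because \(\Delta(x)=V(x\otimes1)V^*\) for a unitary multiplier~\(V\) of \(\Comp(L^2(G))\otimes\Cz(G)\).

The following uniqueness argument is due to Vaes.

\begin{lemma}
\label{lem:unique}
A left coideal has at most one weakly dense, weakly continuous and strict \(\Cst\)-subalgebra.
\end{lemma}

\begin{proof}
Let \(D_1\) and~\(D_2\) be two such subalgebras. An approximate unit of~\(D_1\) converges strongly to~\(1\). Since \(D_2\) is strict, we get \([\Delta(D_1)(\Hils\otimes D_2)]=\Hils\otimes D_2\). Pairing with vectors in~\(\Hils\) gives \(D_2=[(M_**D_1)D_2]=[D_1D_2]\). In the same way, \(D_1=[D_2D_1]\). Now take adjoints.
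\end{proof}

Let \(Q\) be a locally compact group. Let \(\VN(Q)\) be its von Neumann algebra, generated by the unitaries~\(\lambda_s\). We identify \(\VN(Q)_*\) with the Fourier algebra \(\Four(Q)\) and write \(\Fourc(Q)\) for the dense subspace of compactly supported functions. By~\cite{MRW}, a homomorphism from the dual of~\(Q\) to~\(G\) is described by an injective right coaction \(\Delta_R\colon M\to M\vt\VN(Q)\) and also by a left coaction \(\Delta_L\colon M\to\VN(Q)\vt M\). They belong to the same bicharacter if and only if the following diagram commutes \cite[Section 5]{MRW}:
\begin{equation}
\label{eq:left_right}
\begin{gathered}
\xymatrix@C+2em{
M\ar[r]^-{\Delta}\ar[d]_{\Delta}&M\vt M\ar[d]^{\Id\otimes\Delta_L}\\
M\vt M\ar[r]_-{\Delta_R\otimes\Id}&M\vt\VN(Q)\vt M.
}
\end{gathered}
\end{equation}
For \(k\in\Four(Q)\), define normal maps \(M\to M\) by
\[
r_k\defeq(\Id\otimes k)\Delta_R,\qquad \ell_k\defeq(k\otimes\Id)\Delta_L.
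\]
The next result is a variant for weakly continuous coactions of the restriction functor in \cite[Theorem 6.1]{MRW}.

\begin{proposition}
\label{pro:restriction}
Let \(\Delta_R\) and~\(\Delta_L\) be as in~\eqref{eq:left_right}. The functionals \(\omega\circ r_k\) with \(\omega\in M_*\) and \(k\in\Fourc(Q)\) span a dense subspace of~\(M_*\). Any weakly continuous \(\Cst\)-subalgebra~\(D\) satisfies
\[
D=[\ell_k(y) : k\in\Fourc(Q),\ y\in D].
\]
\end{proposition}

\begin{proof}
If \(x\in M\) is killed by all these functionals, then \(\Delta_R(x)=0\) and hence \(x=0\). So the first claim follows from the Hahn--Banach Theorem. Applying \(\omega\otimes k\otimes\Id\) to~\eqref{eq:left_right} gives \(\ell_k(\omega*x)=(\omega\circ r_k)*x\). Hence
\[
D=[(\omega\circ r_k)*x]=[\ell_k(\omega*x)]=[\ell_k(y)],
\]
where \(x,y\in D\), \(\omega\in M_*\) and \(k\in\Fourc(Q)\); the first and last steps use weak continuity.
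\end{proof}

\section{Bicrossed products}
\label{sec:bicrossed}

From now on, \(\Gamma\) is a second countable locally compact group with closed subgroups \(P\) and~\(Q\) such that \(P\cap Q=\{e\}\) and \(\Gamma\setminus QP\) is a null set. We recall some facts from \cite{VV} and \cite[Section 3]{BSV}, with left and right arranged to suit our purposes.

The multiplication maps \(Q\times P\to\Gamma\) and \(P\times Q\to\Gamma\) are isomorphisms of measure classes. If \(h\in P\), \(s\in Q\) and \(hs\in QP\), we write
\[
hs=(h\rhd s)(h\lhd s)\qquad\text{with }h\rhd s\in Q,\quad h\lhd s\in P.
\]
For each~\(s\), this is defined for almost all~\(h\), and for each~\(h\), it is defined for almost all~\(s\). For \(C\subseteq Q\), the condition \(hs\in CP\) says that \(h\rhd s\) is defined and lies in~\(C\). If \(C\) is compact, then \(CP\) is closed. Wherever the right hand sides are defined,
\begin{alignat}{2}
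\label{eq:cocycle_Q}
h\rhd st&=(h\rhd s)\bigl((h\lhd s)\rhd t\bigr),&\qquad h\lhd st&=(h\lhd s)\lhd t,\\
\label{eq:cocycle_P}
gh\rhd s&=g\rhd(h\rhd s),&\qquad gh\lhd s&=\bigl(g\lhd(h\rhd s)\bigr)(h\lhd s).
\end{alignat}
The map \(h\mapsto Qh\) identifies~\(P\) with a conull subset of \(Q\backslash\Gamma\), and then \(\lhd\) is the right translation action of~\(Q\).

The \emph{bicrossed product} \(G\) has the von Neumann algebra \(M=L^\infty(P)\rtimes Q\). This is generated by \(L^\infty(P)\) and unitaries \(u_s\) for \(s\in Q\) with \(u_sfu_s^*=f(\cdot\lhd s)\). Let \(\Delta_P(f)(g,h)\defeq f(gh)\), and let \(w_s\in M\vt L^\infty(P)\) be the function \(h\mapsto u_{h\rhd s}\). The comultiplication is given by
\begin{equation}
\label{eq:Delta}
\Delta(f)=\Delta_P(f),\qquad\Delta(u_s)=w_s(1\otimes u_s).
\end{equation}
In particular,
\begin{equation}
\label{eq:slice}
\omega*(fu_s)=Fu_s\qquad\text{with }F(h)=\omega\bigl(f(\cdot\,h)\,u_{h\rhd s}\bigr).
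\end{equation}
The pair \((M,\Delta)\) is a locally compact quantum group. It is regular if and only if \(QP=\Gamma\), and semi-regular if and only if \(QP\) is open \cite[Theorem 3.11]{BSV}. If \(QP\) is open, then \(Q\times P\to QP\) is a homeomorphism, so that \(\rhd\) and~\(\lhd\) are continuous on their open domain.

The dual \(\hat Q\) of~\(Q\) is a closed normal quantum subgroup of~\(G\) with quotient~\(P\). It acts on the right by the dual coaction
\[
\Delta_R(fu_s)=fu_s\otimes\lambda_s,
\]
whose fixed point algebra is \(L^\infty(P)\). It satisfies \((\Delta\otimes\Id)\Delta_R=(\Id\otimes\Delta_R)\Delta\), so that \(r_k(\omega*x)=\omega*r_k(x)\).

For a closed subgroup \(K\subseteq Q\), let
\[
N_K\defeq L^\infty(P)\rtimes K\subseteq M
\]
be the von Neumann algebra generated by \(L^\infty(P)\) and \(u_t\) for \(t\in K\). It is a left coideal by~\eqref{eq:Delta}.

\begin{example}
\label{exa:abelian}
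Let \(Q\) be abelian. Then \(\hat Q\) is a classical group, acting on~\(M\) by the dual action. Any closed subgroup \(H\subseteq\hat Q\) is a closed quantum subgroup of~\(G\), and \(H=K^\perp\) for a unique closed subgroup \(K\subseteq Q\). By Takesaki's Galois correspondence~\cite{Takesaki}, the fixed point algebra of~\(K^\perp\) under the dual action is the crossed product by~\(K\). Thus
\[
L^\infty(G/H)=N_K,\qquad L^\infty(G/\hat Q)=L^\infty(P).
\]
\end{example}

We shall compute in the regular representation of~\(N_K\). Let \(L^2(K)\) be formed with a right Haar measure and let \((\rho_r\zeta)(t)\defeq\zeta(tr)\). There is an injective normal \(^*\)-homomorphism
\[
\iota\colon N_K\to L^\infty(P)\vt\Bound(L^2(K))
\]
with \(\iota(u_r)=1\otimes\rho_r\), such that \(\iota(f)\in L^\infty(P\times K)\) is the function \((h,t)\mapsto f(h\lhd t)\).

\begin{lemma}
\label{lem:Delta_regular}
Define a unitary \(U\in M\vt L^\infty(P\times K)\) by \(U(h,t)\defeq u_{h\rhd t}\). Then
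\[
(\Id\otimes\iota)\Delta(x)=U^*\cdot(\Delta_P\otimes\Id)(\iota(x))\cdot U\qquad\text{for all }x\in N_K.
\]
\end{lemma}

\begin{proof}
Both sides are normal \(^*\)-homomorphisms, so it suffices to check generators. For \(x=f\), the right hand side is the function
\[
(h,t)\mapsto u_{h\rhd t}^*\,f\bigl((\cdot\,h)\lhd t\bigr)\,u_{h\rhd t}=f\bigl(\cdot\,(h\lhd t)\bigr)
\]
by~\eqref{eq:cocycle_P}. This is \((\Id\otimes\iota)\Delta_P(f)\). For \(x=u_r\), it is the product of the function
\[
(h,t)\mapsto u_{h\rhd t}^*u_{h\rhd tr}=u_{(h\lhd t)\rhd r}
\]
with~\(\rho_r\), where we used~\eqref{eq:cocycle_Q}. This is \((\Id\otimes\iota)(w_r(1\otimes u_r))\).
\end{proof}

\begin{lemma}
\label{lem:left}
There is a normal \(^*\)-homomorphism \(\Delta_L\colon M\to\VN(Q)\vt M\) that makes~\eqref{eq:left_right} commute and satisfies
\begin{equation}
\label{eq:ell}
\ell_k(fu_s)=k(\cdot\rhd s)\,fu_s\qquad\text{for }k\in\Four(Q),\ f\in L^\infty(P),\ s\in Q.
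\end{equation}
\end{lemma}

\begin{proof}
Take \(K=Q\) and let \(Z(h,t)\defeq\lambda_{h\rhd t}\). Let \(c_s\in\VN(Q)\vt L^\infty(P)\) be the function \(h\mapsto\lambda_{h\rhd s}\). As in the previous proof, \(x\mapsto Z^*(1\otimes\iota(x))Z\) maps \(f\) to \(1\otimes\iota(f)\) and \(u_s\) to \((\Id\otimes\iota)(c_s(1\otimes u_s))\). So it defines~\(\Delta_L\) with \(\Delta_L(fu_s)=c_s(1\otimes fu_s)\), which gives~\eqref{eq:ell}. Both paths in~\eqref{eq:left_right} map \(f\) to \(\Delta_P(f)_{13}\) and \(u_s\) to \((w_s)_{13}(c_s)_{23}(1\otimes1\otimes u_s)\).
\end{proof}

\section{An obstruction to continuity}
\label{sec:obstruction}

Fix a closed subgroup \(K\subseteq Q\). In this section, \(QP\) need not be open.

\begin{theorem}
\label{the:obstruction}
Let \(h_0\in P\) and let \(S,T\subseteq K\) be compact. Assume that \(h_0S\cap QP=\emptyset\) and that \(\rhd\) is defined and continuous on \(O_0\times T\) for a compact neighbourhood~\(O_0\) of~\(h_0\). If \(D\subseteq N_K\) is a continuous \(\Cst\)-subalgebra, then
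\begin{equation}
\label{eq:corner}
(1\otimes1_T)\,\iota(x)\,(1\otimes1_S)=0\qquad\text{for all }x\in D.
\end{equation}
If \(S\) and~\(T\) have positive measure in~\(K\), then \(D\) is not weakly dense in~\(N_K\).
\end{theorem}

\begin{proof}
For an open neighbourhood \(O\subseteq O_0\) of~\(h_0\), let \(p_O\) and~\(q_O\) in \(L^\infty(P\times K)\) be the characteristic functions of \(O\times T\) and \(O\times S\), respectively. We first show that this corner of \(\iota(D)\) vanishes at the single point~\(h_0\). Then we use~\eqref{eq:continuous} to translate this information.

Let \(k\in\Fourc(Q)\). The set \(C\defeq(O_0\rhd T)\cdot\supp k\) is compact. The compact set \(h_0S\) is disjoint from the closed set \(CP\). So \(OS\cap CP=\emptyset\) for all sufficiently small~\(O\). We claim that then
\begin{equation}
\label{eq:propagation}
p_O\,\iota(\ell_k(y))\,q_O=0\qquad\text{for all }y\in N_K.
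\end{equation}
By normality, we may assume \(y=fu_r\) with \(r\in K\). By~\eqref{eq:ell}, the left hand side is then the product of the function
\[
(h,t)\mapsto1_O(h)\,1_T(t)\,1_S(tr)\,k\bigl((h\lhd t)\rhd r\bigr)\,f(h\lhd t)
\]
with~\(\rho_r\). Where this function is non-zero, \eqref{eq:cocycle_Q} gives \(h\rhd tr\in C\). That is, \(htr\) lies in \(OS\cap CP\), which is empty. This proves~\eqref{eq:propagation}.

By Proposition~\ref{pro:restriction}, the elements \(a\otimes\ell_k(y)\) with \(a\in\Cz(G)\), \(k\in\Fourc(Q)\) and \(y\in D\) span a dense subspace of \(\Cz(G)\otimes D\). Hence~\eqref{eq:propagation} implies
\begin{equation}
\label{eq:vanishing}
\inf_O\,\lVert(1\otimes p_O)\cdot(\Id\otimes\iota)(z)\cdot(1\otimes q_O)\rVert=0\qquad\text{for all }z\in\Cz(G)\otimes D.
\end{equation}
Since \(D\) is continuous, this applies to \(z=(a\otimes1)\Delta(x)\) with \(a\in\Cz(G)\) and \(x\in D\).

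We compute the norm in~\eqref{eq:vanishing} for this~\(z\). For \(h\in P\), let \(x_h\in L^\infty(P)\vt\Bound(L^2(K))\) be the right translate of \(\iota(x)\) by~\(h\) in the first leg. The function \(h\mapsto x_h\) is \(\sigma\)-weakly continuous and represents \((\Delta_P\otimes\Id)\iota(x)\). For \(h\in O_0\), let \(U_h\in M\vt L^\infty(K)\) be the function that is \(u_{h\rhd t}\) for \(t\in T\) and zero elsewhere. Then \(h\mapsto U_h\) is strongly continuous and \(U_hU_h^*=1\otimes1_T\). So
\[
Y(h)\defeq(a\otimes1)\,U_h^*\,x_h\,(1\otimes1_S)\in M\vt\Bound(L^2(K))
\]
is continuous on~\(O_0\) in the weak operator topology. We get
\begin{align*}
&\lVert(1\otimes p_O)\cdot(\Id\otimes\iota)(z)\cdot(1\otimes q_O)\rVert\\
&\qquad=\lVert(1\otimes p_O)(a\otimes1)U^*\cdot(\Delta_P\otimes\Id)(\iota(x))\cdot(1\otimes q_O)\rVert\\
&\qquad=\operatorname*{ess\,sup}_{h\in O}\lVert Y(h)\rVert\ge\lVert Y(h_0)\rVert;
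\end{align*}
the first step uses Lemma~\ref{lem:Delta_regular} and that the unitary~\(U\) commutes with \(1\otimes q_O\); the second step is the definition of~\(Y\); and the last step holds because the matrix coefficients of~\(Y\) are continuous and Haar measure has full support.

Now~\eqref{eq:vanishing} gives \(Y(h_0)=0\). Let \(a\) run through an approximate unit and multiply on the left by~\(U_{h_0}\). This yields \((1\otimes1_T)x_{h_0}(1\otimes1_S)=0\). Translating back by~\(h_0^{-1}\) gives~\eqref{eq:corner}.

Condition~\eqref{eq:corner} passes to the weak closure of~\(D\). If \(S\) and~\(T\) have positive measure, then so has \(T\cap Sr^{-1}\) for some \(r\in K\) by Fubini's Theorem. Then \(1_T\rho_r1_S\neq0\), so that \(u_r\) is not in the weak closure of~\(D\).
\end{proof}

\begin{corollary}
\label{cor:discrete}
Let \(K\) be discrete and let \(s\in K\) satisfy \(Ps\not\subseteq QP\). Then the Fourier coefficient at~\(s\) vanishes on every continuous \(\Cst\)-subalgebra of \(N_K=L^\infty(P)\rtimes K\). In particular, no such subalgebra is weakly dense.
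\end{corollary}

\begin{proof}
Choose \(h_0\in P\) with \(h_0s\notin QP\). Since \(h\rhd e=e\) for all \(h\in P\), Theorem~\ref{the:obstruction} applies with \(T=\{e\}\) and \(S=\{s\}\). The corner in~\eqref{eq:corner} is the Fourier coefficient of~\(x\) at~\(s\).
\end{proof}

\section{Construction of topological models}
\label{sec:models}

We now show that there is no further obstruction if \(G\) is semi-regular. In the following three lemmas, we assume that \(QP\) is open and that \(K\) satisfies~\eqref{eq:criterion}. Recall that the latter is automatic for \(K=Q\).

Let \(u(\phi)\defeq\int_K\phi(t)u_t\,\dd t\) for \(\phi\in\Cc(K)\), with a left Haar measure on~\(K\). Define
\[
D_K\defeq[\Cz(P)\cdot u(\Cc(K))]\subseteq N_K,\qquad
\Omega\defeq\{(h,t)\in P\times K : ht\in QP\}.
\]
The set \(\Omega\) is open in \(P\times K\). Let \(B\subseteq M\) be a \(\Cst\)-subalgebra. Call \(F\colon\Omega\to B\) \emph{admissible} if it is bounded and continuous and vanishes outside a compact subset of \(P\times K\). We extend it by zero, view \(F(\cdot,t)\) as an element of \(M\vt L^\infty(P)\), and put
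\[
I(F)\defeq\int_KF(\cdot,t)\,(1\otimes u_t)\,\dd t\in M\vt N_K.
\]

\begin{lemma}
\label{lem:cutoff}
There are \(\chi_n\in\Cc(\Omega)\) such that \(I(\chi_nF)\to I(F)\) in norm for every admissible~\(F\). The space \(D_K\) is a weakly dense \(\Cst\)-subalgebra of~\(N_K\), and \(B\otimes D_K\) is the norm closure of \(I(\Cc(\Omega,B))\).
\end{lemma}

\begin{proof}
We use the following form of Schur's test:
\begin{equation}
\label{eq:Schur}
\lVert I(F)\rVert^2\le\sup_{h\in P}\int_K\lVert F(h,t)\rVert\,\dd t\cdot\int_K\sup_{h\in P}\lVert F(h,t)\rVert\,\dd t.
\end{equation}
To see this, let \(n_t\in1\otimes L^\infty(P)\) be the function \(h\mapsto\lVert F(h,t)\rVert\). Then
\[
\lvert\langle v,F(\cdot,t)(1\otimes u_t)w\rangle\rvert\le\lVert n_t^{1/2}v\rVert\,\lVert n_t\rVert^{1/2}\lVert w\rVert
\]
for all vectors \(v,w\). Integrate this and apply the Cauchy--Schwarz inequality.

Choose \(\chi_n\in\Cc(\Omega)\) with \(0\le\chi_n\nearrow1_\Omega\). For compact \(C\subseteq K\), the continuous functions
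\[
h\mapsto\int_C\bigl(1-\chi_n(h,t)\bigr)\,\dd t
\]
decrease to zero at \emph{every} point of~\(P\) by~\eqref{eq:criterion}. By Dini's Theorem, they do so uniformly on compact sets. So the first factor in~\eqref{eq:Schur} for \((1-\chi_n)F\) tends to zero, while the second one stays bounded. This proves the first claim.

Functions in \(\Cc(P\times K,B)\) are uniform limits of sums of elementary tensors with supports in a fixed compact set. So~\eqref{eq:Schur} shows that \(I(\Cc(P\times K,B))\) has the same closure as the algebraic tensor product of \(B\) and~\(D_K\). By the first claim, so has \(I(\Cc(\Omega,B))\).

Finally, \(P\) is open in \(Q\backslash\Gamma\), and \(\Omega\) is the restriction of the transformation groupoid \((Q\backslash\Gamma)\rtimes K\) to this open set. So \(\Cc(\Omega)\) is a \(^*\)-subalgebra of the convolution algebra \(\Cc((Q\backslash\Gamma)\times K)\). For \(B=\C\), the map \(I\) is the restriction of a \(^*\)-representation of this convolution algebra. Hence \(D_K\) is a \(\Cst\)-algebra. Its weak closure contains all \(fu_t\) with \(f\in L^\infty(P)\) and \(t\in K\).
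\end{proof}

\begin{lemma}
\label{lem:Podles}
We have \([(D_Q\otimes1)\Delta(D_K)]=D_Q\otimes D_K\).
\end{lemma}

\begin{proof}
By definition, \(s\mapsto au_s\) is a norm continuous map \(Q\to D_Q\) for each \(a\in D_Q\). Since \(D_Q\) is self-adjoint, we also have \([D_Q\Cz(P)]=D_Q\). Hence
\[
[(D_Q\otimes1)\Delta(\Cz(P))]=D_Q\otimes\Cz(P).
\]
So the left hand side in the lemma is the closed linear span of the elements \((a\otimes f)\Delta(u(\phi))\) with \(a\in D_Q\), \(f\in\Cc(P)\) and \(\phi\in\Cc(K)\).

For admissible \(F\colon\Omega\to D_Q\), let \(F'(h,t)\defeq F(h,t)u_{h\rhd t}\). This is again admissible. By~\eqref{eq:Delta}, we have \((a\otimes f)\Delta(u(\phi))=I(F')\) for \(F(h,t)=f(h)\phi(t)a\). Therefore,
\begin{align*}
[(D_Q\otimes1)\Delta(D_K)]
&=[I(F') : F\in\Cc(P\times K,D_Q)]\\
&=[I(F') : F\in\Cc(\Omega,D_Q)]\\
&=[I(F) : F\in\Cc(\Omega,D_Q)]=D_Q\otimes D_K;
\end{align*}
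the first step uses~\eqref{eq:Schur}; the second and fourth steps use Lemma~\ref{lem:cutoff}; and the third step uses that \(F\mapsto F'\) is a bijection on \(\Cc(\Omega,D_Q)\).
\end{proof}

\begin{lemma}
\label{lem:strict}
The \(\Cst\)-subalgebra \(D_K\subseteq N_K\) is strict.
\end{lemma}

\begin{proof}
We represent \(M\) on \(\Hils=L^2(P)\otimes L^2(Q)\) by \(f\mapsto f\otimes1\) and \(u_s\mapsto v_s\otimes\lambda_s\), where \(v\) is the Koopman representation of~\(\lhd\). This representation is faithful and normal. Fix \(\xi\in\Cc(P\times Q)\) and \(f\in\Cc(P)\), and let \(\omega\) be the vector functional of~\(\xi\). There is a compact set \(C\subseteq Q\) such that \(\omega\) vanishes on \(L^\infty(P)u_s\) for \(s\notin C\). The restriction of~\(\omega\) to \(L^\infty(P)\) has a bounded density with compact support.

The restriction of~\(\Delta_R\) to~\(N_K\) is the dual coaction of~\(K\). So \(r_k\) is defined on~\(N_K\) for \(k\in\Four(K)\). It is an \(L^\infty(P)\)-bimodule map that commutes with \(x\mapsto\omega*x\). Let \(\varphi_K\) be the Plancherel weight on \(\VN(K)\). Then \(E\defeq(\Id\otimes\varphi_K)\Delta_R\) is a normal operator valued weight from \(N_K\) to \(L^\infty(P)\) with \(E(u(\phi)^*u(\phi))=\lVert\phi\rVert_2^2\) for \(\phi\in\Cc(K)\), see~\cite{Haagerup}. We claim that there are \(c>0\) and a compact set \(C_1\subseteq P\) with
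\begin{equation}
\label{eq:estimate}
\lVert f^*(\omega*y)f\rVert\le c\int_{C_1}E(y)(g)\,\dd g
\end{equation}
for all positive \(y\in N_K\) for which \(E(y)\) is bounded.

Let \(\Phi(y)\defeq f^*(\omega*y)f\). If \(y\in L^\infty(P)u_t\) and \(\Phi(y)\neq0\), then~\eqref{eq:slice} shows that there is~\(h\) with \(h\in\supp f\), \(h\lhd t\in\supp f\) and \(h\rhd t\in C\). So \(t=h^{-1}(h\rhd t)(h\lhd t)\) lies in the compact set
\[
C_2\defeq K\cap\bigl((\supp f)^{-1}\cdot C\cdot\supp f\bigr).
\]
There is a coefficient \(k\) of the regular representation of~\(K\) between two vectors in \(\Cc(K)\) that is~\(1\) on~\(C_2\). Then \(r_k\Phi(y)=\Phi(y)\) for \(y\in L^\infty(P)u_t\), and hence for all \(y\in N_K\) by normality. The positive functional of a vector in \(\Cc(K)\) is dominated by a multiple of~\(\varphi_K\). So polarisation gives \(k=\sum_{j=1}^4c_jk_j\) with \(c_j\in\C\) and \(0\le k_j\le\varphi_K\). For \(y\ge0\), we get
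\[
\lVert\Phi(y)\rVert=\biggl\lVert\sum_jc_j\Phi(r_{k_j}(y))\biggr\rVert\le\sum_j\lvert c_j\rvert\cdot\lVert\Phi(E(y))\rVert
\]
because \(\Phi\) is positive and \(0\le r_{k_j}(y)\le E(y)\). Now \(\Phi(E(y))\) is the function
\[
h\mapsto\lvert f(h)\rvert^2\,\omega\bigl(E(y)(\cdot\,h)\bigr).
\]
Since \(f\) and the density of~\(\omega\) are bounded and compactly supported, \eqref{eq:estimate} follows.

Let \(b=u(\phi)f'\) with \(\phi\in\Cc(K)\) and \(f'\in\Cc(P)\). Such elements span a dense subspace of~\(D_K\), and \(E(b^*b)\) is bounded. So
\[
\theta(y)\defeq\int_{C_1}E(b^*yb)(g)\,\dd g
\]
is a normal positive functional on~\(N_K\). For \(x\in N_K\) and \(d\in D_K\), the estimate~\eqref{eq:estimate} gives
\[
\lVert\Delta(x)\Delta(b)(\xi\otimes fd)\rVert^2=\lVert d^*\Phi(b^*x^*xb)d\rVert\le c\,\lVert d\rVert^2\,\theta(x^*x).
\]
By Lemma~\ref{lem:Podles}, \([\Delta(D_K)(\Hils\otimes D_K)]=\Hils\otimes D_K\). So the elements \(\Delta(b)(\xi\otimes fd)\) span a dense subspace of \(\Hils\otimes D_K\). Thus \(\lVert\Delta(x_i)v\rVert\to0\) for all \(v\in\Hils\otimes D_K\) if \((x_i)\) is bounded and converges strongly to~\(0\). By Kaplansky's Density Theorem, any \(x\in N_K\) is the strong limit of a bounded net in~\(D_K\). Hence \(\Delta(x)v\) is a norm limit of elements of \(\Hils\otimes D_K\).
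\end{proof}

\begin{theorem}
\label{the:criterion}
Let \(G\) be a semi-regular bicrossed product and let \(K\subseteq Q\) be a closed subgroup. The following are equivalent:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item \(N_K\) has a topological model;
\item \(N_K\) has a weakly dense, continuous \(\Cst\)-subalgebra;
\item \(\{t\in K : ht\notin QP\}\) is a null set in~\(K\) for every \(h\in P\).
\end{enumerate}
If they hold, then the topological model is~\(D_K\).
\end{theorem}

\begin{proof}
It is clear that (1) implies~(2). If (3) fails at \(h_0\in P\), then there is a compact set \(S\subseteq K\) of positive measure with \(h_0S\cap QP=\emptyset\). Since \(QP\) is open, there are compact neighbourhoods \(O_0\) of~\(h_0\) in~\(P\) and \(T\) of~\(e\) in~\(K\) with \(O_0T\subseteq QP\). So (2) fails by Theorem~\ref{the:obstruction}.

Lemmas \ref{lem:cutoff}--\ref{lem:strict} for \(K=Q\) show that \(D_Q\subseteq M\) is weakly dense, weakly continuous and strict. Hence \(D_Q=\Cz(G)\) by Lemma~\ref{lem:unique}. If \(K\) satisfies~(3), then the same three lemmas say that \(D_K\) is a topological model for~\(N_K\).
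\end{proof}

Let \(G\) be any bicrossed product. Then \(G\times\T\) is the bicrossed product for the subgroups \(P\) and \(Q\times\Z\) of \(\Gamma\times\Z\). Its coideals detect the regularity of~\(G\):

\begin{corollary}
\label{cor:regular}
A bicrossed product~\(G\) is regular if and only if the coideal \(N_K\) of \(G\times\T\) has a topological model for every closed subgroup \(K\subseteq Q\times\Z\). If \(Q\) is abelian, this means that \(\Cz((G\times\T)/H)\) exists for all closed subgroups \(H\subseteq\hat Q\times\T\).
\end{corollary}

\begin{proof}
If \(QP=\Gamma\), then condition~(3) in Theorem~\ref{the:criterion} is trivial. Let \(QP\neq\Gamma\). If \(PQ\subseteq QP\), then \(QP\) would be a conull subgroup and thus equal to~\(\Gamma\). So there is \(s\in Q\) with \(Ps\not\subseteq QP\). Corollary~\ref{cor:discrete} applies to the discrete subgroup generated by \((s,1)\in Q\times\Z\). The last statement follows from Example~\ref{exa:abelian}.
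\end{proof}

\section{\texorpdfstring{Quantum \(ax+b\) groups}{Quantum ax+b groups}}
\label{sec:axb}

Let \(\Ring\) be a second countable, locally compact, commutative ring whose non-invertible elements form a null set. Its unit group \(\Ring^\times\) is topologised through \(a\mapsto(a,a^{-1})\). Let \(\Gamma\) be the group of maps \(x\mapsto ax+b\) with \(a\in\Ring^\times\) and \(b\in\Ring\). Let \(P\) and~\(Q\) be the stabilisers of \(0\) and~\(1\). We identify both with~\(\Ring^\times\), letting \(h\in P\) act by \(x\mapsto hx\) and \(s\in Q\) by \(x\mapsto sx+1-s\). Then \(QP\) consists of the maps with \(1-b\in\Ring^\times\), so it is conull. The product \(hs\) is the map \(x\mapsto hsx+h(1-s)\). Hence
\begin{equation}
\label{eq:axb}
hs\in QP\iff1-h(1-s)\in\Ring^\times,\qquad\text{and then }h\rhd s=1-h(1-s).
\end{equation}
The bicrossed product is the \emph{quantum \(ax+b\) group} over~\(\Ring\) of \cite[Section 4]{BSV}. It is semi-regular and not regular if \(\Ring\) is a non-discrete locally compact field.

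\begin{theorem}
\label{the:field}
Let \(G\) be the quantum \(ax+b\) group over a non-discrete locally compact field, and let \(H\subseteq\hat Q\) be a closed subgroup. If \(H=\hat Q\) or \(\hat Q/H\) is not compact, then \(\Cz(G/H)\) exists. Otherwise, every continuous \(\Cst\)-subalgebra of \(L^\infty(G/H)\) is contained in the proper von Neumann subalgebra \(L^\infty(G/\hat Q)\).
\end{theorem}

\begin{proof}
Write \(H=K^\perp\), so that \(L^\infty(G/H)=N_K\) by Example~\ref{exa:abelian}. The group \(\hat Q/H\) is the dual of~\(K\). So it is compact if and only if \(K\) is discrete. By~\eqref{eq:axb}, we have \(hs\notin QP\) if and only if \(h(1-s)=1\). For fixed~\(h\), this equation has at most one solution~\(s\), and \(s=1\) is never a solution. Hence Theorem~\ref{the:criterion} gives a topological model if \(K\) is trivial or not discrete.

Let \(K\) be discrete and non-trivial. For each \(s\neq1\), the element \(h=(1-s)^{-1}\) satisfies \(hs\notin QP\). By Corollary~\ref{cor:discrete}, the elements of a continuous \(\Cst\)-subalgebra of~\(N_K\) have no Fourier coefficients except at \(s=1\). So they belong to \(L^\infty(P)=L^\infty(G/\hat Q)\).
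\end{proof}

\begin{corollary}
\label{cor:real}
Let \(G\) be the quantum \(ax+b\) group over~\(\R\) and let \(H\) be a closed subgroup of \(\hat Q\cong\R\times\Z/2\). Then \(\Cz(G/H)\) exists if and only if \(H\) is compact or \(H=\hat Q\). In particular, \(L^\infty(G/\R)\) and \(L^\infty(G/\Z)\) have no weakly dense \(\Cst\)-subalgebra with a continuous coaction of~\(G\).
\end{corollary}

\begin{proof}
A closed subgroup of \(\R\times\Z/2\) is cocompact if and only if it is not compact.
\end{proof}

\begin{example}
\label{exa:two_points}
The simplest case is \(H=\R\), where \(K=\{\pm1\}\) and \(L^\infty(G/H)\) consists of the sums \(f_0+f_1u_{-1}\). Here \(h\rhd(-1)=1-2h\) leaves every compact subset of \(\R^\times\) as \(h\to1/2\). So uniform continuity forces \(f_1\) to vanish at~\(1/2\). The coefficient of \(1\otimes u_{-1}\) in \((a\otimes1)\Delta(f_0+f_1u_{-1})\) has the norm \(\lVert af_1(\cdot\,h)\rVert\) at~\(h\). This tends to zero at~\(1/2\) for all \(a\in\Cz(G)\) only if \(f_1=0\).
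\end{example}

\begin{example}
\label{exa:complex}
Over~\(\C\), we have \(\hat Q\cong\R\times\Z\). So \(\Cz(G/H)\) exists for every closed subgroup \(H\subseteq\hat Q\) that is isomorphic to \(\Z\) or~\(\R\), although \(G\) is not regular. It does not exist if \(H\) is a lattice in~\(\hat Q\).
\end{example}

\section{Uniformly continuous elements}
\label{sec:LUC}

We return to a general bicrossed product. Any weakly continuous subalgebra of~\(M\) lies in the self-adjoint subspace \(\LUC(G)=[M_**M]\). We first describe the Fourier coefficients of elements of this space.

\begin{lemma}
\label{lem:coefficients}
For each \(s\in Q\), there is a contractive projection \(\Pi_s\) from~\(M\) onto \(L^\infty(P)u_s\) that kills \(L^\infty(P)u_t\) for \(t\neq s\) and maps \(\LUC(G)\) into itself. Moreover:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item any \(f\in\LUC(G)\cap L^\infty(P)\) has a continuous representative;
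\item if \(f\in L^\infty(P)\), \(fu_s\in\LUC(G)\) and \(\varepsilon>0\), then there is a compact set \(C\subseteq Q\) such that \(\lvert f(h)\rvert\le\varepsilon\) for almost all~\(h\) with \(hs\notin CP\).
\end{enumerate}
\end{lemma}

\begin{proof}
By~\cite{Renaud}, there is a state~\(m\) on \(\VN(Q)\) with \(m(k\cdot z)=k(e)m(z)\) for all \(k\in\Four(Q)\) and \(z\in\VN(Q)\). Here \(z\mapsto k\cdot z\) is the normal map with \(k\cdot\lambda_t=k(t)\lambda_t\). It follows that \(m(\lambda_t)=0\) for \(t\neq e\). Define a contraction \(\Pi_s\colon M\to M\) by
\[
\omega(\Pi_s(y))\defeq m\bigl((\omega\otimes\Id)(\Delta_R(y))\cdot\lambda_s^*\bigr)\qquad\text{for all }\omega\in M_*.
\]
It fixes \(L^\infty(P)u_s\) and kills \(L^\infty(P)u_t\) for \(t\neq s\). The invariance of~\(m\) gives \(r_k\Pi_e(y)=k(e)\Pi_e(y)\) for all \(k\in\Four(Q)\). So \(\Pi_e(y)\) is fixed by~\(\Delta_R\) and lies in \(L^\infty(P)\). Hence \(\Pi_s(y)=\Pi_e(yu_s^*)u_s\) lies in \(L^\infty(P)u_s\).

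The relation \((\Delta\otimes\Id)\Delta_R=(\Id\otimes\Delta_R)\Delta\) implies \(\Pi_s(\omega*y)=\omega*\Pi_s(y)\). Therefore,
\[
\Pi_s(\LUC(G))=[M_**(L^\infty(P)u_s)]=\LUC(G)\cap L^\infty(P)u_s.
\]
For \(s=e\), the middle space consists of uniform limits of convolutions of integrable functions with bounded functions on~\(P\). This proves~(1). By Proposition~\ref{pro:restriction}, the functionals that vanish on \(L^\infty(P)u_t\) for all~\(t\) outside some compact set~\(C\) are dense in~\(M_*\). For such a functional, the function~\(F\) in~\eqref{eq:slice} vanishes almost everywhere on \(\{h : hs\notin CP\}\). This proves~(2).
\end{proof}

\begin{definition}
\label{def:wild}
An element \(s\in Q\) is \emph{wild} if the open set \(\{h\in P : hs\notin CP\}\) is dense in~\(P\) for every compact set \(C\subseteq Q\).
\end{definition}

\begin{lemma}
\label{lem:wild_vanishing}
Let \(s\) be wild and \(f\in L^\infty(P)\). If \(fu_s\in\LUC(G)\) and \(\lvert f\rvert^2\) has a continuous representative, then \(f=0\).
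\end{lemma}

\begin{proof}
Let \(\varepsilon>0\). By Lemma~\ref{lem:coefficients}, the continuous function \(\lvert f\rvert^2\) is at most \(\varepsilon^2\) almost everywhere on a dense open set. So it is at most \(\varepsilon^2\) everywhere.
\end{proof}

\begin{lemma}
\label{lem:wild_exists}
If \(QP\) is not open, then there is a wild element.
\end{lemma}

\begin{proof}
Assume that there is none. Then \(Q\) is covered by the closed sets \(\{s\in Q : Os\subseteq CP\}\), where \(O\) runs through a countable base of non-empty open subsets of~\(P\) and \(C\) through a compact exhaustion of~\(Q\). One of them, say~\(T\), has positive measure. We have \(OT\subseteq QP\) for the corresponding set~\(O\).

Choose non-empty open sets \(O_1,O_2\subseteq P\) with \(O_1^{-1}O_2\subseteq O\). The subsets \(O_1Q\) and \(O_2T\) of~\(\Gamma\) have positive measure. By Steinhaus' Theorem,
\[
(O_1Q)^{-1}(O_2T)\subseteq QOT\subseteq QP
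\]
has an interior point. Being a double coset, \(QP\) is then open.
\end{proof}

\begin{theorem}
\label{the:LUC}
Let \(G\) be a bicrossed product. The space \(\LUC(G)\) is closed under multiplication if and only if \(G\) is semi-regular.
\end{theorem}

\begin{proof}
For any semi-regular quantum group, \(\LUC(G)\) is a \(\Cst\)-algebra by~\cite{HNR}. Assume that \(G\) is not semi-regular. Lemma~\ref{lem:wild_exists} gives a wild element~\(s\). Since \(\Delta(u_s)\neq0\), there is \(\omega\in M_*\) with \(x\defeq\omega*u_s\neq0\). By~\eqref{eq:slice}, \(x=fu_s\) for some \(f\in L^\infty(P)\). Both \(x\) and~\(x^*\) lie in \(\LUC(G)\). If \(xx^*=\lvert f\rvert^2\) did so as well, it would be continuous by Lemma~\ref{lem:coefficients}. Then \(f=0\) by Lemma~\ref{lem:wild_vanishing}, a contradiction.
\end{proof}

\begin{proposition}
\label{pro:no_weak_model}
Let \(s\) be a wild element of order two and let \(K=\{e,s\}\). Then any \(^*\)-subalgebra of \(N_K\) that is contained in \(\LUC(G)\) lies in \(L^\infty(P)\). In particular, \(N_K\) has no weakly dense, weakly continuous \(\Cst\)-subalgebra.
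\end{proposition}

\begin{proof}
Let \(x=f_0+f_1u_s\) belong to such a subalgebra. By Lemma~\ref{lem:coefficients}, the elements
\[
\Pi_e(x)=f_0,\qquad\Pi_s(x)=f_1u_s,\qquad\Pi_e(xx^*)=\lvert f_0\rvert^2+\lvert f_1\rvert^2
\]
lie in \(\LUC(G)\), and the first and third ones are continuous. So \(\lvert f_1\rvert^2\) is continuous. Now Lemma~\ref{lem:wild_vanishing} gives \(f_1=0\).
\end{proof}

\begin{example}
\label{exa:adelic}
Following~\cite{BSV}, take an infinite set of odd primes with \(\sum1/p<\infty\), and let \(\Ring\) be the restricted product of the fields~\(\Q_p\) for these primes with respect to the subrings~\(\Z_p\). The unit group is conull by the Borel--Cantelli Lemma. Let \(G\) be the quantum \(ax+b\) group over~\(\Ring\).

Any non-empty open subset of \(P=\Ring^\times\) contains an element~\(h\) with \(h_p=1/2\) for some large prime~\(p\). Then \(1-2h\) is not invertible. By~\eqref{eq:axb}, the element \(-1\in Q\) is wild. Hence \(QP\) is not open, and \(\LUC(G)\) is not an algebra by Theorem~\ref{the:LUC}. Let \(H\subseteq\hat Q\) be the group of characters of~\(\Ring^\times\) that are trivial on~\(-1\). This is a classical closed subgroup of~\(G\), of index two in the normal subgroup~\(\hat Q\). By Proposition~\ref{pro:no_weak_model}, no weakly dense \(^*\)-subalgebra of \(L^\infty(G/H)\) consists of left uniformly continuous elements.
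\end{example}

\end{document}
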